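\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{remark}{\noindent{\bf Remark}\hspace*{1em}}{\bigskip}
\def\Cox{\hfill$\square$\medskip}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Forests and Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kenyon, Propp and Wilson showed that the weighted spanning trees of a
plane graph, directed towards a single root, are in bijection with the
perfect matchings of a related planar graph. We extend their theorem to
spanning forests with any set of roots, placed anywhere in the plane.
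The matchings again live on a planar graph of linear size, and a
matching records a forest together with one free sign for each root but
the first. It follows that the spanning trees of a non-planar graph
have a planar dimer model whenever deleting the root leaves a planar
graph. This covers the rooted (``massive'') spanning forests of a planar
graph, with arbitrary weights and masses.

We also prove a converse. Suppose that the faces in Temperley's
construction may be replaced by any auxiliary graph at all. Then the
rooted spanning forests of a graph can be represented by matchings if
and only if the graph is planar. The spanning trees of a graph with a
$K_6$ minor have no such representation.
\end{abstract}

\section{Introduction}

\citet{temperley} found that the spanning trees of a rectangular grid
can be encoded by the perfect matchings (dimer coverings) of a finer
grid. His bijection was carried over to all plane graphs by Propp and
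by \citet{bp}, and to directed weighted plane graphs by \citet*{kpw}.
Their main theorem concerns a plane graph $G$ with one root $v^*$. One
superimposes $G$ on its dual, and deletes $v^*$ and a face incident with
it. The perfect matchings of the resulting bipartite graph are then in
weight-preserving bijection with the spanning trees of $G$ directed
towards $v^*$.

In this theorem the root has to be part of the plane drawing. Several
roots on a common face can be merged into one, but in general two roots
cannot. Nor does the theorem apply to rooted spanning forests, in which
any vertex may become a root and then contributes a weight called its
mass.

Later work has gone around this restriction in several ways. When the
same construction is made on a torus or another surface
\citep{dg,sun,blr}, or with the deleted vertex away from the deleted
face \citep{bbgj}, the matchings encode subgraphs that may contain
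cycles. \citet{ks} start from a bipartite planar dimer model and produce
a forest model whose roots all lie on the outer boundary. For forests
with masses, \citet{dt} (for $Z$-invariant weights) and \citet{rey} use
a gauge or Doob transform to reach a tree model with different weights,
to which Temperley's bijection applies. The matchings then encode these
new trees rather than the forests.

Here we remove the restriction. For a plane graph with an arbitrary set
$R$ of roots, we construct a planar graph whose matchings are in
weight-preserving bijection with pairs consisting of a forest rooted at
$R$ and $|R|-1$ signs. Each edge of the forest is read off from a single
edge of the matching, and the case $|R|=1$ is the bijection of
\citet{kpw}. The new ingredient is to let a face absorb any number of
edges of a prescribed parity, instead of exactly one. This is done with
the chains of triangles that \citet{fisher} introduced for the Ising
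model, so our graphs are not bipartite. (A different non-bipartite
extension, for domino tilings with diagonal impurities, is due to
\citet{ns}.) As a consequence, the hypothesis that $G$ is planar can be
weakened to the hypothesis that $G-v^*$ is planar.

One would like to know whether some further ingenuity could remove
planarity altogether. We show that it cannot, as long as the vertices
and edges of $G$ are represented as they are in Temperley's
construction. The faces may be replaced by an auxiliary graph of any
size, which need not be planar or bipartite, and a tree may correspond
to any positive number of matchings. Even with this freedom, the rooted
spanning forests of a graph can be represented only if the graph is
planar. For rooted forests our construction therefore covers every
possible case. For spanning trees, a $K_6$ minor rules out all such
representations, and in a $2$-connected graph a $K_5$ minor rules out
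the bipartite ones. In particular the odd cycles in our construction
cannot be avoided.

In \S\ref{sec:bijection} we prove the bijection. In \S\ref{sec:apex} we
apply it to non-planar graphs and to forests with masses, and obtain
non-bipartite dimer models that can be sampled in linear time. In
\S\ref{sec:converse} we state the converse results and reduce them to
two small graphs, which are treated in \S\ref{sec:obstructions}.
Questions that we have not settled are collected in \S\ref{sec:open}.

\section{Temperley's Bijection with Many Roots}\label{sec:bijection}

All graphs are finite. They may have multiple edges, but we discard
loops, which lie in no forest. Every edge has a nonnegative weight in
each of its two directions, so a directed graph is the case in which
one of the two weights is zero. Given a nonempty set $R$ of vertices, a
{\bf forest rooted at $R$} is a spanning forest with exactly one vertex
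of $R$ in each component. We direct its edges towards $R$, and its
{\bf weight} is the product of the weights of these directed edges. By
a {\bf matching} we mean a perfect matching, weighted by the product of
the weights of its edges. Following \citet{kpw}, we speak of
{\bf nodes} and {\bf links} in the graph that is being matched.

A {\bf city} of length $t\geq1$ consists of $t$ disjoint triangles
$p_ix_iy_i$ together with the links $y_ix_{i+1}$ for $1\leq i<t$. The
nodes $p_1,\dots,p_t$ are its {\bf ports}. The following property is
the one used by \citet{fisher}.

\begin{lemma}\label{lem:city}
If $j$ ports are deleted from a city of length $t$, then what remains
has exactly one matching if $j\equiv t\pmod 2$, and none otherwise.
\end{lemma}

{\sc Proof:}
In each triangle, an odd number of nodes must be deleted or matched
outside the triangle. When this holds, the triangle can be completed in
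exactly one way. The conditions at the first $t-1$ triangles determine,
one after another, which of the links $y_ix_{i+1}$ are used. Adding up
all $t$ conditions shows that the last one then holds exactly when
$j\equiv t\pmod 2$.
\Cox

Now let $G$ be a connected plane graph with at least one edge. Write
$V$, $E$ and $F$ for its sets of vertices, edges and faces, the
unbounded face included. Each edge has two {\bf sides}, which lie in
the same face if the edge is a bridge. Let $R\subseteq V$ be nonempty,
and for each $r\in R$ choose a face $f_r$ incident with $r$. The same
face may be chosen more than once. We build a graph $\cH(G,R)$ as
follows.

There is an {\bf edge-node} $\overline e$ for each edge $e$, and a
{\bf vertex-node} $\overline v$ for each vertex $v\notin R$. If $v$ is
an end of $e$, then $\overline v$ and $\overline e$ are joined by a link
carrying the weight of $e$ directed away from $v$. In a face $f$ with
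$d$ sides we place a city whose length $t_f\in\{d,d+1\}$ is determined
by
\begin{equation}\label{eq:parity}
 t_f\equiv 1+\#\{r\in R: f_r=f\}\pmod 2 .
\end{equation}
We link the ports $p_1,\dots,p_d$ to the edge-nodes of the $d$ sides of
$f$, in their cyclic order. All links that meet a city have weight $1$.
A city can be drawn with its ports in order along its outer boundary,
so $\cH(G,R)$ can be drawn without crossings on top of $G$. It has
$O(|E|)$ nodes and links.

\begin{theorem}\label{thm:main}
Fix $v^*\in R$. There is a weight-preserving bijection between the
matchings $M$ of the planar graph $\cH(G,R)$ and the pairs $(T,\sigma)$,
where $T$ is a forest of $G$ rooted at $R$ and
$\sigma\in\{+1,-1\}^{R\setminus\{v^*\}}$. The weight of a pair is the
weight of $T$, and $T$ contains the edge $e$ directed away from $v$ if
and only if $M$ contains the link $\overline v\,\overline e$.
\end{theorem}

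No assumption is made about the positions of the roots. The first half
of the proof is the parity argument of \citet{kpw}. Condition
\eqref{eq:parity} is designed so that it works however many roots a
cycle encloses.
\medskip

{\sc Proof of theorem:}
Let $M$ be a matching. Say that $v$ selects $e$ if
$\overline v\,\overline e\in M$, and let $T$ be the set of selected
edges. Every vertex outside $R$ selects one edge, and no edge is
selected twice.

Suppose that $T$ contains a cycle $C$. The edges of $C$ are selected by
vertices of $C$, and there are equally many of each. So no root lies on
$C$, and the nodes on $C$ are matched with one another. By planarity the
nodes strictly inside $C$ are also matched with one another. Let $V_0$,
$E_0$, $F_0$ and $R_0$ be the numbers of vertices, edges, faces and roots
strictly inside $C$. A root $r$ is inside $C$ if and only if $f_r$ is.
By \eqref{eq:parity}, the number of nodes inside $C$ is therefore
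$$(V_0-R_0)+E_0+\sum_{f\text{ inside }C}3t_f
 \;\equiv\;(V_0-R_0)+E_0+(F_0+R_0)\pmod 2 .$$
Euler's formula, applied to $C$ and its interior, gives $V_0-E_0+F_0=1$.
So the number of nodes is odd, a contradiction.

Thus every component of $T$ is a tree. It has one more vertex than it
has edges, so it contains exactly one root, and its other vertices
select the edges leading towards that root. Hence $T$ is a forest
rooted at $R$, with the same weight as $M$.

Conversely, fix a forest $T$ rooted at $R$. Let $T^\perp$ be the spanning
subgraph of the dual graph formed by the duals of the edges not in $T$.
It is connected because $T$ has no cycle, and it has
$$|E|-|V|+|R|=|F|+|R|-2$$
edges. To complete the links prescribed by $T$ to a matching, we must
match each edge-node $\overline e$ with $e\notin T$ to the port on one of
the two sides of $e$. Record this choice by orienting the dual edge away
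from the chosen side. (A dual loop has two orientations, like any other
edge.) By Lemma~\ref{lem:city}, the matchings that give $T$ correspond
bijectively to the orientations of $T^\perp$ in which each face $f$ has
out-degree congruent to $t_f$ modulo $2$. Call these orientations good.

A good orientation exists. Indeed, by \eqref{eq:parity} the sum of the
$t_f$ has the same parity as the number of edges of $T^\perp$. So in any
orientation an even number of faces have the wrong parity. Reversing
every edge of a path between two such faces corrects both of them and
affects the parity of no other face.

Reversing a set of edges in a good orientation gives another good
orientation exactly when the set has even degree at every face. By
planar duality, such sets are the duals of the cuts $\delta(U)$ of $G$,
where $\delta(U)$ is the set of edges with exactly one end in $U$. Since
$G$ is connected, the cut determines $U$ once we require $v^*\notin U$.
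The cut avoids $T$ exactly when $U$ is a union of components of $T$. So
from one good orientation we obtain each of the others once, by
choosing the subset $U\cap R$ of $R\setminus\{v^*\}$.

Finally, fix a path $\gamma_r$ in $G$ from $v^*$ to each root
$r\neq v^*$, independently of $T$. Put $\sigma(r)=(-1)^k$, where $k$ is
the number of edges of $\gamma_r$ whose edge-node is matched to the port
on the left of $\gamma_r$. The path $\gamma_r$ meets $\delta(U)$ an odd
number of times if and only if $r\in U$. Hence reversing the duals of
the edges of $\delta(U)$ changes $\sigma$ precisely on $U\cap R$. Every
$\sigma$ therefore comes from exactly one good orientation.
\Cox

\begin{remark}
Let $R=\{v^*\}$ and $f^*=f_{v^*}$. Then $T^\perp$ is a tree, and its only
good orientation points towards $f^*$. In every matching the city of
$f^*$ absorbs no edge-node and each other city absorbs exactly one. By
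Lemma~\ref{lem:city} nothing changes if we delete the former city and
shrink each of the latter to a single node. The result is the graph
$\cH(v^*,f^*)$ and the bijection of \citet[Theorem~1]{kpw}.
\end{remark}

\section{Non-Planar Graphs and Forests with Masses}\label{sec:apex}

\subsection{Taking the root out of the plane}

A root that cannot be drawn in the plane can be split into many roots
that can.

\begin{corollary}\label{cor:apex}
Let $G$ be a connected weighted graph, and let $v^*$ be a vertex of
degree $d$ such that $G-v^*$ is planar and has $c$ components. Then there
is a planar graph of linear size whose matchings are in
weight-preserving bijection with the pairs $(T,\sigma)$, where $T$ is a
spanning tree of $G$ rooted at $v^*$ and $\sigma\in\{+1,-1\}^{d-c}$.
\end{corollary}

{\sc Proof:}
Draw each component of $G-v^*$ in a plane of its own. Replace each edge
$uv^*$ by a pendant edge from $u$ to a new root, drawn in any face at
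$u$. A spanning tree of $G$ is the same thing as a choice, in each of
these $c$ plane graphs, of a forest rooted at the new roots. Apply
Theorem~\ref{thm:main} to each of them and take the disjoint union.
\Cox

\begin{remark}
The signs can be absorbed into $G$ by splitting each edge at $v^*$ into
two parallel edges of half the weight. For simplicity let $c=1$. The
edge-node of a pendant root edge has two links to the same city. Delete
one of them. This halves the number of matchings over $T$ if the edge
is not in $T$, since its dual is a loop, and otherwise has no effect. A
tree with $k$ edges at $v^*$ now has $2^{k-1}$ matchings, or $2^k$ after
we add a disjoint $4$-cycle. It also has $2^k$ lifts to the split graph.
So, using the halved weights, the spanning trees of the split graph are
in one-to-one weight-preserving correspondence with the matchings of a
planar graph.
\end{remark}

\subsection{Rooted forests}

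Let $\Gamma$ be a weighted graph on $n$ vertices, with a {\bf mass}
$\mu(v)\geq0$ at each vertex. A {\bf rooted forest} of $\Gamma$ is a
forest rooted at any set of vertices, with its weight multiplied by the
masses of its roots. The {\bf cone} $\Gamma^+$ is obtained by joining
each vertex $v$ to a new vertex $v^*$ by an edge of weight $\mu(v)$.
Rooted forests of $\Gamma$ are the same as spanning trees of $\Gamma^+$
rooted at $v^*$.

The cone is planar only when $\Gamma$ is outerplanar, but
Corollary~\ref{cor:apex} applies to every planar $\Gamma$. If $\Gamma$ is
connected, a random matching consists of a random rooted forest and
$n-1$ fair signs independent of it. By the Matrix Tree Theorem, the
total weight of the matchings is
$$2^{n-1}\det\bigl(L+\operatorname{diag}\mu\bigr),$$
where $L$ is the Laplacian of $\Gamma$, with the weighted out-degrees on
its diagonal. For the $\ell\times m$ grid with unit weights and constant
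mass $\mu$, the eigenvalues in \citet[\S6.1]{kpw} turn this into
$$2^{\ell m-1}\prod_{j=0}^{\ell-1}\prod_{k=0}^{m-1}
 \Bigl[\mu+4-2\cos\frac{\pi j}{\ell}-2\cos\frac{\pi k}{m}\Bigr].$$

\subsection{Random generation}

Wilson's algorithm generates a random spanning tree of $\Gamma^+$ by
loop-erased random walks. Its expected number of steps is the sum over
$v$ of the expected number of visits to $v$ by a walk started at $v$ and
stopped at $v^*$ \citep{pw}. Suppose that at each vertex the mass is at
least a fraction $\varepsilon>0$ of the total outgoing weight. Then the
sum is at most $n/\varepsilon$.

Given the tree $T$, choose a spanning tree of $T^\perp$ and orient the
other edges of $T^\perp$ by fair coins. Then orient the edges of the
chosen tree, from its leaves inwards, as the parity conditions
dictate. This gives a uniformly random good orientation. For bounded
degrees and fixed $\varepsilon$, these non-bipartite dimer models can
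therefore be sampled exactly in linear expected time.

\section{Temperley Graphs and Planarity}\label{sec:converse}

Let $G$ be any connected graph with a root $v^*$. Weights play no role
from now on. Consider a graph $H$ that has an edge-node $\overline e$ for
each edge of $G$ and a vertex-node $\overline v$ for each vertex
$v\neq v^*$, where the neighbors of $\overline v$ are exactly the
edge-nodes of the edges at $v$. The rest of $H$ is arbitrary. It may
have any number of further nodes, and any links that avoid the
vertex-nodes, including links between edge-nodes. A matching of $H$
{\bf selects} the edges whose edge-nodes it matches to vertex-nodes. We
call $H$ a {\bf Temperley graph} for $(G,v^*)$ if the sets selected by
its matchings are exactly the spanning trees of $G$.

The graphs of \citet{kpw} and of Corollary~\ref{cor:apex} are Temperley
graphs. They have the further property that all trees are selected by
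equally many matchings, but we do not require this.

\begin{theorem}\label{thm:converse}
Let $G$ be a connected graph with root $v^*$.
\begin{itemize}
\item[(a)] There is a planar Temperley graph if and only if $G-v^*$ is
planar.
\item[(b)] If $G$ is the cone over $\Gamma=G-v^*$, then there is a
Temperley graph if and only if $\Gamma$ is planar.
\item[(c)] If $G$ has a $K_6$ minor, then there is no Temperley graph.
\item[(d)] If $G$ has a $K_5$ minor and $G-v^*$ is connected, then there
is no bipartite Temperley graph.
\end{itemize}
\end{theorem}

By (c), no replacement for the faces will yield the spanning trees of a
large toroidal grid or of a large box in $\mathbb Z^3$. By (d), the
rooted forests of a connected graph with a $K_4$ minor need a
non-bipartite Temperley graph. So, in general, do forests with just two
roots, since $K_5$ becomes planar when one edge is detached from the
root and given a root of its own.

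For well-connected graphs, parts (c) and (d) are sharp.

\begin{corollary}\label{cor:connected}
A $4$-connected rooted graph has a bipartite Temperley graph if and only
if it is planar. A sufficiently large $6$-connected graph has a
Temperley graph for some choice of root if and only if it can be made
planar by deleting one vertex.
\end{corollary}

{\sc Proof:}
The constructions are those of \S\ref{sec:bijection} and
\S\ref{sec:apex}. For the converses, combine
Theorem~\ref{thm:converse} with two known results. Every $4$-connected
graph with no $K_5$ minor is planar \citep{wagner}. There is an $N$ such
that every $6$-connected graph with at least $N$ vertices and no $K_6$
minor has a vertex whose deletion leaves a planar graph \citep{kntw}.
\Cox

\subsection{The pairing property}

We write $S+x$ and $S-x$ for the result of adding an element to a set or
removing one. A family $\cF$ of subsets of a finite set has the
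{\bf pairing property} if, for all $S,S'\in\cF$, the symmetric difference
$S\sd S'$ can be partitioned into pairs so that $S\sd X\in\cF$ for every
union $X$ of these pairs. Taking the complementary union shows that
$S'\sd X\in\cF$ as well. We refer to choosing such a partition as
{\bf pairing} $S$ with $S'$, and to forming $S\sd X$ as {\bf flipping}
those pairs in $S$.

The sizes of all members of such a family have the same parity. The
property is preserved if we keep only the members that contain certain
elements and avoid certain others. It is also preserved if we take the
symmetric difference of every member with a fixed set.

Call a set $S$ of edges of $G$ a {\bf selection} if its edges can be
assigned bijectively to the vertices other than $v^*$, each edge to one
of its ends. Equivalently, in the spanning subgraph with edge set $S$,
the component of $v^*$ is a tree and every other component has exactly
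one cycle. A {\bf tree family} for $(G,v^*)$ is a family of edge sets
with the pairing property, such that a selection is a member if and only
if it is a spanning tree. Nothing is required of sets that are not
selections.

The next lemma rests on a standard alternating-path argument for the
matching delta-matroids of \citet{bouchet}. It was used to rule out
matching gadgets by \citet{kkr}; see also \citet[Lemma~A.3]{sz}.

\begin{lemma}\label{lem:family}
If $(G,v^*)$ has a Temperley graph $H$, then it has a tree family. If $H$
is bipartite and $G-v^*$ is connected, then it has one whose members all
have the same size.
\end{lemma}

{\sc Proof:}
Let $A$ be $H$ with its vertex-nodes deleted. Let $\cF$ consist of the
sets $S$ for which $A-\{\overline e:e\in S\}$ has a matching. The sets
selected by matchings of $H$ are exactly the selections in $\cF$, so
these are the spanning trees.

Let $M$ and $M'$ be matchings witnessing $S,S'\in\cF$. In $M\sd M'$ the
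nodes $\overline e$ with $e\in S\sd S'$ have degree $1$, and all other
nodes have degree $0$ or $2$. The former are thus joined in pairs by
disjoint alternating paths. Exchanging $M$ for $M'$ along some of these
paths flips the corresponding pairs in $S$.

If $H$ is bipartite and $G-v^*$ is connected, then all edge-nodes have
the same color, since any two are joined by a path that alternates
between edge-nodes and vertex-nodes. The sizes of the color classes of
$A$ then determine $|S|$.
\Cox

To form a {\bf rooted minor} of $(G,v^*)$, partition the vertices of $G$
into connected parts, contract each part, and keep a set $E'$ of edges
between different parts that leaves the result connected. The new root
is the part containing $v^*$.

\begin{lemma}\label{lem:minor}
If $(G,v^*)$ has a tree family, so does every rooted minor. The same
holds for tree families whose members all have the same size.
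\end{lemma}

{\sc Proof:}
Let $X$ consist of a spanning tree of each part, and take the family
$\{S\subseteq E':S\cup X\in\cF\}$. It has the pairing property.
Contracting $X$ preserves the components of $S\cup X$ and the number of
independent cycles in each. So $S$ is a selection, or a spanning tree,
of the minor exactly when $S\cup X$ is one of $G$.
\Cox

We need two general facts about the pairing property. The second
refines the classical observation that the matroid of $K_4$ is not
base-orderable \citep{brualdi}.

\begin{lemma}\label{lem:matroid}
In a nonempty family with the pairing property, the members of largest
size are the bases of a matroid. If two bases $B$ and $B'$ are paired,
then every dependent subset of $B\cup B'$ contains a pair.
\end{lemma}

{\sc Proof:}
Every pair has one element in $B\setminus B'$ and one in
$B'\setminus B$, since otherwise flipping it in $B$ or in $B'$ would give
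a larger member. So every flip of $B$ is again of largest size, which
gives the basis exchange axiom. A subset of $B\cup B'$ that contains no
pair lies in a flip of $B$, and is therefore independent.
\Cox

\begin{lemma}\label{lem:k4}
Let $\cF$ be a family of edge sets of $K_4$ with the pairing property,
which has every spanning tree and no triangle as a member. Then, of any
two disjoint edges, at least one edge $g$ is such that both $\{g\}$ and
$E(K_4)-g$ belong to $\cF$.
\end{lemma}

{\sc Proof:}
Number the vertices so that the two edges are $23$ and $14$. Pair
$B=\{12,23,34\}$ with $B'=\{13,14,24\}$, and call a pair mixed if it meets
both. Flipping $\{12,24\}$ or $\{34,13\}$ in $B$ would give a triangle,
and so would flipping $\{12,13\}$ or $\{34,24\}$ in $B'$. Hence every
mixed pair contains $23$ or $14$. The number of mixed pairs is odd, so
there is exactly one. If it contains $23$, then $\{12,34\}$ is a pair,
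and flipping this pair in $B$ and in $B'$ gives the claim with $g=23$.
Otherwise it contains $14$, and the pair $\{13,24\}$ gives the claim with
$g=14$.
\Cox

\subsection{Reduction to two graphs}

The main step is the following statement, which we prove in
\S\ref{sec:obstructions}.

\begin{proposition}\label{prop:two}
The cones over $K_5$ and $K_{3,3}$, rooted at the added vertex, have no
tree family.
\end{proposition}

{\sc Proof of Theorem~\ref{thm:converse}:}
The ``if'' directions of (a) and (b) follow from
Corollary~\ref{cor:apex}. Every Temperley graph contains a subdivision
of $G-v^*$, which proves the rest of (a).

If $\Gamma$ is not planar, it has a $K_5$ or $K_{3,3}$ minor
\citep{wagner}. In $\Gamma^+$, put the vertices not used by this minor in
the same part as $v^*$. This exhibits the cone over $K_5$ or $K_{3,3}$ as
a rooted minor. Lemmas~\ref{lem:family} and~\ref{lem:minor} and
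Proposition~\ref{prop:two} now give (b).

In a connected graph, the parts of a $K_6$ minor can be enlarged until
they cover all vertices. Whichever part contains $v^*$, the rooted minor
is the cone over $K_5$. This proves (c).

In the same way, (d) reduces to showing that the cone over $K_4$ has no
tree family whose members all have the same size. By
Lemma~\ref{lem:matroid}, such a family is the set of bases of a matroid.
Let $C$ be a triangle of $K_4$, with an edge $e$ and a vertex $x$, and let
$z$ be the fourth vertex. If $C$ were independent, we could augment it
from the basis $C-e+zx+zv^*$, so $C+zx$ or $C+zv^*$ would be a basis. But
both are selections and neither is a tree. Thus all four triangles are
dependent. Now fix a vertex $a$ of $K_4$. The sets $S\subseteq E(K_4)$
for which $S+av^*$ is a basis satisfy the hypotheses of
Lemma~\ref{lem:k4}. They all have size $3$, contrary to its conclusion.
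\Cox

\section{The Cones over $K_5$ and $K_{3,3}$}\label{sec:obstructions}

In this section we prove Proposition~\ref{prop:two}. Let $\Gamma$ be
$K_5$ or $K_{3,3}$, with vertex set $V$, edge set $E$, and $n=|V|$. We
identify the edge $av^*$ of the cone with the vertex $a$, so that the
edge set of the cone is $E\cup V$. Suppose that there is a tree family,
and call its members {\bf feasible}.

A subgraph with two cycles needs at least five edges in $K_5$ and at
least six in $K_{3,3}$. So a set of $n-1$ edges of $\Gamma$ that is not a
spanning tree has exactly one cycle. It therefore has two components,
one of which is a tree (possibly a single vertex). Besides the pairing
property, we use only the following three facts, in which $T$ is any
spanning tree of $\Gamma$.
\begin{itemize}
\item[(A)] $T+a$ is feasible for every $a\in V$.
\item[(B)] $T+e$ is not feasible for any $e\in E\setminus T$.
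\item[(C)] If $S\subseteq E$ has $n-1$ edges and is not a spanning tree,
and $a$ lies in its tree component, then $S+a$ is not feasible.
\end{itemize}
There are two cases, according to whether or not some feasible set
avoids $V$.

\subsection{Every feasible set meets $V$}

Let $S\subseteq E$, suppose that $S+a$ is feasible, and let $b\neq a$.
Pair $S+a$ with $T+b$. Flipping the pair of $a$ in $S+a$ must leave a set
that meets $V$, so this pair is $\{a,b\}$, and $S+b$ is feasible. Hence
the family
$$\cF=\{S\subseteq E: S+a\text{ is feasible}\}$$
does not depend on $a$. It has the pairing property. By (A) and (C),
its members of size $n-1$ are exactly the spanning trees.

Call a vertex $z$ {\bf loose} if some member of $\cF$ has no edge at $z$.
We claim:
\begin{equation}\label{eq:loose}
\text{if $z$ is loose, no member of size $n+1$ has exactly one edge at $z$.}
\end{equation}
Suppose that $S$ is such a member, and let $p$ be its edge at $z$. Pair
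$S$ with a member that has no edge at $z$, and flip the pair of $p$ in
$S$. The result $S_1$ has no edge at $z$ and has size $n-1$ or $n+1$. It
is not a spanning tree, so its size is $n+1$. But $\Gamma-z$ has only six
edges, so $\Gamma=K_5$ and $S_1$ consists of all six. Now take a spanning
tree $T$ whose only edge at $z$ is $p$, pair it with $S_1$, and flip the
pair of $p$ in $T$. The result has size $n-1$ and no edge at $z$, which is
impossible. This proves \eqref{eq:loose}.

Let $\Gamma=K_5$, let $z$ be any vertex, and let $p$ be an edge at $z$.
Lemma~\ref{lem:k4} applies to the sets $S\subseteq E(\Gamma-z)$ with
$S+p\in\cF$. It gives a member of $\cF$ with two edges, so some vertex is
loose. It also gives a member with six edges, only one of them at $z$,
so $z$ is not loose by \eqref{eq:loose}. Since $z$ was arbitrary, this is
a contradiction.

Let $\Gamma=K_{3,3}$, with sides $\{a,x_1,x_2\}$ and $\{b,y_1,y_2\}$. By
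the pigeonhole principle we may choose the names so that $a$ and $x_1$
are both loose or both not, and likewise $b$ and $y_1$. Deleting $ab$ and
contracting $bx_2$ and $ay_2$ leaves a $K_4$ in which $bx_1$ and $ay_1$
are disjoint. Apply Lemma~\ref{lem:k4} to these two edges and to the
sets $S\subseteq E(K_4)$ with $S+bx_2+ay_2\in\cF$. By symmetry we may
assume that $g=bx_1$. Then $\{bx_1,bx_2,ay_2\}\in\cF$, so $y_1$ is loose,
and hence so is $b$. But also $E-ab-bx_1\in\cF$, and this set has seven
edges, only one of them at $b$. This contradicts \eqref{eq:loose}.

\subsection{Some feasible set avoids $V$}

Let $S\subseteq E$ be feasible and let $T$ be a spanning tree. Pair $T+a$
with $S$, and flip the pair $\{a,e\}$ of $a$ in $T+a$. By (B) the result
is not $T+e$, so $e\in T\setminus S$. This shows two things.
\begin{itemize}
\item[(D)] No feasible subset of $E$ contains a spanning tree.
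\item[(E)] Every spanning tree $T$ has an edge $e$ such that $T-e$ is
feasible.
\end{itemize}

We claim that every feasible set $S\cup P$, with $S\subseteq E$ and
$P\subseteq V$, satisfies
\begin{equation}\label{eq:top}
|S|-|P|\leq n-2 .
\end{equation}
First let $P$ be empty. If \eqref{eq:top} fails, then $|S|\geq n$, since
by (A) all feasible sets have size congruent to $n$ modulo $2$. By (D),
$V$ splits into two nonempty parts with no edge of $S$ between them. If
both parts had at least two vertices, $S$ would have at most $n-1$ edges.
So one part is a single vertex $z$, and on the other part $S$ forms
$K_4$, $K_4$ minus an edge, or $K_{2,3}$. Each of these stays connected
when an edge is deleted. Applying (E) to a tree with two edges at $z$
gives a feasible $S'\subseteq E$ with an edge $p$ at $z$. Pair $S$ with
$S'$ and flip the pair of $p$ in $S$. The result contains $p$ and all but
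at most one edge of $S$, so it contains a spanning tree, contrary to (D).

For general $P$, pair $S\cup P$ with a feasible subset of $E$ and flip all
the pairs that meet $P$. This removes $P$ and at most $|P|$ edges of $S$,
so \eqref{eq:top} follows from the case just treated.

Now replace each feasible set $S\cup P$ by $S\cup(V\setminus P)$. The new
family has the pairing property, and by \eqref{eq:top} and (A) its largest
members have size $2n-2$. By Lemma~\ref{lem:matroid} they are the bases
of a matroid $\cM$ on $E\cup V$. For $|S|=n-1$, the set $S\cup(V-a)$ is a
basis exactly when $S+a$ is feasible. For $T-e$ as in (E), the set
$(T-e)\cup V$ is a basis.

Call a cycle of $\Gamma$ {\bf short} if it has length $n-2$. We claim:
\begin{equation}\label{eq:short}
\text{if $C$ is a short cycle avoiding $a$, then $C\cup(V-a)$ is dependent in $\cM$.}
\end{equation}
Let $b$ be the other vertex off $C$. It is adjacent to $a$ and to some
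vertex $x$ of $C$. For $e\in C$, the set $(C-e+ab+bx)\cup(V-a)$ is a basis
by (A). If $C\cup(V-a)$ were independent, we could augment it to a basis
by adding $ab$ or $bx$. Then $C+ab+a$ or $C+bx+a$ would be feasible,
contrary to (C). This proves \eqref{eq:short}.

Let $\Gamma=K_5$, and fix a vertex $a$ and an edge $p$ at $a$. Consider
the sets $S\subseteq E(\Gamma-a)$ for which $S+p+a$ is feasible. They
include every spanning tree of $\Gamma-a$ by (A), and no triangle by
\eqref{eq:short}. By Lemma~\ref{lem:k4} one of them has five edges,
which contradicts \eqref{eq:top}.

Let $\Gamma=K_{3,3}$. Apply (E) to a spanning tree made of three paths,
of lengths $2$, $2$ and $1$, from a common vertex. Whichever edge is
removed, a path with three edges remains. This path together with $V$
is independent in $\cM$. Close the path up to a $4$-cycle $C$, and name
the vertices so that the sides are $\{a,x_1,x_2\}$ and $\{b,y_1,y_2\}$,
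with $a$ and $b$ off $C$. The set $C\cup V$ is an independent set plus one
element, so it contains at most one circuit. By \eqref{eq:short} it
contains a circuit avoiding $a$ and a circuit avoiding $b$. These
coincide, so
\begin{equation}\label{eq:square}
C\cup(V-a-b)\ \text{ is dependent in $\cM$.}
\end{equation}

Pair the two bases
\begin{align*}
B&=\{ab,\;bx_1,\;bx_2,\;x_1y_1,\;x_2y_2\}\cup(V-a),\\
B'&=\{ab,\;ay_1,\;ay_2,\;x_1y_2,\;x_2y_1\}\cup(V-b).
\end{align*}
Each pair has one element in $B\setminus B'$ and one in $B'\setminus B$.
By \eqref{eq:square} and Lemma~\ref{lem:matroid}, some pair lies in $C$.
It consists of an edge $x_jy_k$ with $j\neq k$ and one of $x_jy_j$ and
$x_ky_k$. By \eqref{eq:short}, the set
$$\{bx_1,\;bx_2,\;x_1y_k,\;x_2y_k\}\cup(V-a)$$
is dependent, so it contains a pair. Its only element outside $B$ is
$x_jy_k$, and it does not contain $x_jy_j$. So the partner of $x_jy_k$ is
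$x_ky_k$. Likewise the set
$$\{ay_1,\;ay_2,\;x_ky_1,\;x_ky_2\}\cup(V-b)$$
contains a pair. Its only element outside $B'$ is $x_ky_k$, so it must
contain the partner $x_jy_k$ of this edge, and it does not. This
contradiction completes the proof of Proposition~\ref{prop:two}.
\Cox

\section{Open Problems}\label{sec:open}

Our correspondence has $2^{|R|-1}$ matchings for each forest. A constant
factor is harmless for counting and sampling, but we do not know
whether it is necessary. Does the cone over every planar graph have a
Temperley graph with exactly one matching for each tree? By
Theorem~\ref{thm:converse}(d), such a graph could not in general be
bipartite.

Theorem~\ref{thm:converse} decides the existence of a Temperley graph for
cones, but not for all rooted graphs. Planarity of $G-v^*$ is not
necessary in general. For example, if a pendant root is attached to
$K_5$, its edge is forced, and Corollary~\ref{cor:apex} handles the rest.
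It would be interesting to have a complete list of obstructions.

Lastly, our converse concerns constructions that have one edge-node for
each edge, shared by its two directions. One could instead give the two
directions separate nodes, or let each weight appear on many links. Is
there then a graph of polynomial size, with nonnegative weights, whose
matchings have the same generating function as the directed spanning
trees of $K_n$? Our methods do not address this question.

\end{document}
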